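\documentclass[aps,prl,reprint,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\trace}{tr}

\begin{document}
\title{From Static Vacuum Geometry to Collapse and Cosmology without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In covariant spherically symmetric gravity, a family of static vacuum metrics fixes spherical dust collapse and, if it obeys a selection rule, a modified Friedmann equation. We extend this correspondence beyond spherical symmetry. For every nondegenerate family obeying the rule, we construct a covariant four-dimensional action that reproduces the spherical field equations, is smooth on cosmological backgrounds, and has exact collapsing solutions without Killing vectors. We then prove that all smooth four-dimensional theories with these spherical equations, of any differential order, have the same scalar perturbations of a flat universe through second order. They can differ at third order. For dust we obtain the density by quadratures on all scales. The static metric therefore fixes both the growth of structure and the full shape of the gravitationally induced tree-level bispectrum.
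\end{abstract}
\maketitle

\emph{Introduction.---}
Effective models of quantum gravity are usually formulated in the presence of a large symmetry group. Regular black holes~\cite{Hayward} are static and spherical, and bouncing universes~\cite{APS} are homogeneous and isotropic. Real collapse has no symmetry, however, and most cosmological data measure departures from homogeneity. To address either, a symmetric model has to be embedded in a four-dimensional theory. A usable embedding might not exist, and if it does, its predictions might reflect the embedding more than the model.

Within spherical symmetry the picture is now clear. Ling, Yang, Yu, and Zhang~\cite{LYYZ} showed that, in covariant Hamiltonian gravity~\cite{ZC1}, a one-parameter family of static vacuum metrics fixes the Lema\^itre--Tolman--Bondi (LTB) evolution of dust. They also showed that this evolution includes Friedmann--Lema\^itre--Robertson--Walker (FLRW) universes exactly when, for a suitable mass parameter and normalization of time, the family reads
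\begin{equation}\label{eq:static}
\begin{gathered}
\dd s^2=-f\,\dd t_s^2+f^{-1}\dd r^2+r^2\dd\Omega^2,\\
f=1-r^2g(m/r^3).
\end{gathered}
\end{equation}
The Friedmann equation is then $H^2+k/a^2=g(4\pi\rho/3)$. A single function $g$ thus controls three situations, all of them spherical. How much does it determine in a spacetime with no symmetry at all?

Several earlier works bear on this question. The rule~\eqref{eq:static} was obtained from Birkhoff's law and junction conditions by Lue, Scoccimarro, and Starkman~\cite{LSS}. They, and the authors of Ref.~\cite{MGM}, inferred the linear growth and the skewness of the density from uniform spherical overdensities, without underlying field equations. Such equations are now known for arbitrary matter, but only in spherical symmetry~\cite{KMT,CR,ZC2}. Purely metric four-dimensional actions that reduce to them have been found~\cite{BCHM,BCR,Bor} and applied to cosmology~\cite{BM}. These actions involve nonpolynomial combinations of curvature invariants that degenerate on FLRW metrics, where differentiability can fail~\cite{ghosts}. Closest to our construction is that of Giesel and Liu~\cite{GL}, who also derived Eq.~\eqref{eq:static} and proposed a mimetic action for it. Their Lagrangian is given in terms of radial and angular curvature eigenvalues, which presuppose a distinguished direction. This leaves open whether it can be continued smoothly to general fields near FLRW, and whether perturbations depend on the continuation.

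In this Letter we obtain three results. First, we give an explicit four-dimensional action, smooth at FLRW, for every family~\eqref{eq:static} with $g'\neq0$. Smoothness in four dimensions therefore imposes no further selection rule. Second, we show that in this theory the LTB solutions of Ref.~\cite{LYYZ} belong to a larger family of exact solutions that generically have no Killing vector. Third, we prove that scalar cosmological perturbations through second order are the same in \emph{every} smooth embedding, and we compute them for dust. This order is optimal.

\emph{Smooth completion.---}
We work on a range of $z$ where $g(z)$ is smooth and $g'(z)\neq0$, and define $h$ by
\begin{equation}\label{eq:h}
h(g(z))=2z.
\end{equation}
General relativity has $g(z)=2z$ and $h(\psi)=\psi$. For a spherical metric $g_{ab}\dd x^a\dd x^b+R^2\dd\Omega^2$, put $\psi=(1-g^{ab}\partial_aR\,\partial_bR)/R^2$. The effective Einstein tensor that Refs.~\cite{CR,ZC2} assign to the family~\eqref{eq:static} is
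\begin{equation}\label{eq:master}
\E_{ab}=h'(\psi)\,(G_{ab}+3\psi g_{ab})-3h(\psi)\,g_{ab},
\end{equation}
where $G_{\mu\nu}$ is the usual Einstein tensor. It is identically conserved, which fixes its angular components. With a dust source it gives the LTB dynamics of Ref.~\cite{LYYZ}.

By a \emph{completion} we mean a symmetric tensor $\E_{\mu\nu}$, built covariantly from the metric, the dust time $T$, and finitely many of their derivatives, that reduces to this tensor on all spherical configurations in its domain. The field equations are
\begin{equation}\label{eq:field}
\E_{\mu\nu}=8\pi\rho\,u_\mu u_\nu,\quad u_\mu=-\partial_\mu T,\quad u^\mu u_\mu=-1.
\end{equation}
A completion is \emph{smooth} if it is a $C^\infty$ function of its arguments near the FLRW configurations considered. It need not come from an action, and it need not involve $T$.

To construct one, let $\gamma_{ij}$, $D_i$, and $K_{ij}$ be the metric, connection, and extrinsic curvature of the slices of constant $T$. From $K$ and the spatial components of the spacetime Riemann tensor, form the symmetric matrices
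\begin{equation}
\begin{aligned}
S^{ij}&=\tfrac14\epsilon^{ikl}\epsilon^{jmn}R_{klmn},\\
C^{ij}&=\tfrac12\epsilon^{ikl}\epsilon^{jmn}K_{km}K_{ln}.
\end{aligned}
\end{equation}
In spherical symmetry $S=\mathrm{diag}(\psi,\nu,\nu)$ for some $\nu$, with the radial direction listed first. Set $\bar\psi=\frac13\trace S$ and $s=\bar\psi-\psi$. Since $G_{uu}=3\bar\psi$, Eq.~\eqref{eq:master} gives $\E_{uu}=3\varphi(s)$, where
\begin{equation}\label{eq:phi}
\varphi(s)=h(\bar\psi-s)+s\,h'(\bar\psi-s).
\end{equation}

The difficulty is that $s$ is not the restriction of any rotation-invariant function of $S$ that is differentiable at the isotropic matrices, which are the ones FLRW produces. Its square and its cube are such restrictions. With $\Sigma=S-\bar\psi\,\bm1$, one has $s^2=\frac23\trace\Sigma^2$ and $s^3=-4\det\Sigma$. Only a term linear in $s$ could therefore obstruct smoothness, and Eq.~\eqref{eq:phi} has none, because $\partial_s\varphi=-s\,h''(\bar\psi-s)$.

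For an arbitrary symmetric matrix $S$, we accordingly put $\sigma^2=\frac23\trace\Sigma^2$ and define
\begin{equation}\label{eq:H}
\begin{aligned}
\HH(S)={}&\tfrac32\,[\varphi(\sigma)+\varphi(-\sigma)]\\
&-6\det\Sigma\;\frac{\varphi(\sigma)-\varphi(-\sigma)}{\sigma^3}.
\end{aligned}
\end{equation}
This function is smooth, and it equals $3\varphi(s)$ on $\mathrm{diag}(\psi,\nu,\nu)$. Our action is
\begin{equation}\label{eq:action}
\begin{gathered}
I=\int\dd^4x\sqrt{-\det g}\,\Big[\frac{\LL}{8\pi}-\frac\rho2\,(\partial_\mu T\partial^\mu T+1)\Big],\\
\LL=\HH(S)-2\int_0^1\dd\lambda\,\trace\big[C\,\HH'\big(S-(1-\lambda^2)C\big)\big],
\end{gathered}
\end{equation}
where $\HH'$ is the matrix gradient. The $\lambda$ integral is modeled on the canonical form of Lovelock gravity~\cite{TZ}, and $T$ serves as a clock as in mimetic gravity~\cite{CM,GL}. For $h=\psi$ the action is that of general relativity with dust, up to a boundary term. For quadratic $h$ it is akin to the foliation-dependent Gauss--Bonnet theory of Ref.~\cite{AGM}.

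Appendix~\ref{app:action} proves that the metric variation of $\LL$ is a smooth completion. By Ref.~\cite{LYYZ}, the form~\eqref{eq:static} is necessary for FLRW dust solutions to exist. We now see that, for $g'\ne0$, it also suffices for them to lie in a smooth four-dimensional theory.

Near FLRW this theory has three degrees of freedom, as does general relativity with irrotational dust, and its kinetic matrix at FLRW is $2/g'$ times that of general relativity. The clock can also be removed from $\LL$. Replacing the normal to the slices by the timelike eigenvector of the Ricci tensor gives a purely metric smooth completion. That version is defined only near FLRW and generally has higher-order equations outside spherical symmetry.

\emph{Collapse without symmetry.---}
The action~\eqref{eq:action} admits exact solutions of the quasispherical Szekeres form~\cite{Szekeres},
\begin{equation}\label{eq:szekeres}
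\begin{gathered}
\dd s^2=-\dd t^2+b^2\dd x^2+\frac{R(t,x)^2}{P^2}\,(\dd y_1^2+\dd y_2^2),\\
b=\frac{\partial_xR-R\,\partial_x\ln P}{e(x)},\\
P=\frac{|\bm y-\bm y_0(x)|^2+w(x)^2}{2w(x)}.
\end{gathered}
\end{equation}
Each shell of constant $t$ and $x$ is a round sphere of radius $R$, but the shells are not concentric. As shown in Appendix~\ref{app:szekeres}, all the four-dimensional field equations hold with $T=t$ wherever $b\neq0$, provided that each shell moves according to
\begin{equation}\label{eq:shell}
(\partial_tR)^2=e(x)^2-1+R^2g\big(m(x)/R^3\big)
\end{equation}
with $R$ not constant in time, and that the density is
\begin{equation}\label{eq:density}
\rho=\frac{\partial_xm-3m\,\partial_x\ln P}{4\pi R^2\,(\partial_xR-R\,\partial_x\ln P)}.
\end{equation}
The profiles $m$, $e>0$, $w>0$, and $\bm y_0$ are free.

Constant $w$ and $\bm y_0$ give back the LTB solutions. For generic profiles there is no Killing vector, just as in general relativity~\cite{BST}. If $m$, $w$, and $\bm y_0$ become constant beyond some $x$, the exterior is exactly the static metric~\eqref{eq:static}. Each shell of such an asymmetric cloud follows the radial geodesic equation of the static metric with mass $m(x)$.

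\emph{Universality of perturbations.---}
The completion is far from unique, so we next ask what all completions share. Consider a flat FLRW background and, in the gauge $T=t$ with zero shift, a perturbation
\begin{equation}\label{eq:pert}
\gamma_{ij}=a^2\big[(1+2\zeta)\delta_{ij}+2\partial_i\partial_jB\big]+O(\varepsilon^2).
\end{equation}
The potentials $\zeta$ and $B$ are of order $\varepsilon$ and have no symmetry. The second-order part is unrestricted. Our main result is the following.

\emph{For every perturbation~\eqref{eq:pert}, the scalars $\E_{uu}$, $D^i\E_{ui}$, $\E^i{}_i$, and $D^iD^j\E_{ij}$ agree through order $\varepsilon^2$ in all smooth completions of the same static family.}

These are all the scalar parts of the field equations. The statement holds off shell, so it remains true when other matter is added to Eq.~\eqref{eq:field}.

The reason is kinematic, and the proof is in Appendix~\ref{app:universal}. By homogeneity and isotropy, the coupling of two scalar waves to a third depends only on the side lengths $q_1,q_2,q$ of the triangle of wave vectors. Two concentric spherical waves with wave numbers $q_1$ and $q_2$ contain plane waves meeting at every angle, and each angle produces a different $q$. The spherical equations therefore fix the coupling for every triangle.

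The result cannot be extended. Appendix~\ref{app:universal} gives smooth completions that differ in the third-order scalar equations, and others that differ in the linear tensor equations.

For dust the universal equations can be integrated (see Appendix~\ref{app:dust}). Write $\rho=\bar\rho(1+\delta)$ and $z=4\pi\bar\rho/3$, and let $\partial^2\chi=\delta$ at first order, where $\partial^2$ is the flat Laplacian. At this order,
\begin{equation}\label{eq:linear}
\dot\zeta=0,\qquad H\dot\chi-\dot H\chi=-\zeta/a^2.
\end{equation}
The temporal and spatial potentials of the Newtonian gauge then obey
\begin{equation}\label{eq:potentials}
\begin{aligned}
\partial^2\Phi&=2\pi a^2\bar\rho\,(g'+3zg'')\,\delta,\\
\partial^2\Psi&=2\pi a^2\bar\rho\,g'\,\delta .
\end{aligned}
\end{equation}
These are the relations inferred in Ref.~\cite{LSS} by superposing uniform overdensities. They hold on all scales in every smooth completion.

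At second order superposition fails, and tidal terms appear that a uniform overdensity cannot detect. Define $\Delta=\delta/(1+\delta)$ and
\begin{equation}
\GG[X,Y]=\partial^2X\,\partial^2Y-\partial_i\partial_jX\,\partial_i\partial_jY.
\end{equation}
Every smooth completion gives, up to $O(\varepsilon^3)$,
\begin{equation}\label{eq:second}
\begin{aligned}
2(H\dot\Delta-\dot H\Delta)={}&\frac{\RR_0}{2a^2}+\frac{\GG[\chi,\zeta]}{a^2}+\frac12\GG[\dot\chi,\dot\chi]\\
&-\frac94z^2g''\,\GG[\chi,\chi].
\end{aligned}
\end{equation}
Here $\RR_0=-4\partial^2\zeta+O(\varepsilon^2)$ is independent of time and is set by the initial spatial curvature. No small-scale or quasistatic approximation is involved.

While $H\neq0$, the solution with $\delta=0$ at an initial time $t_0$ is
\begin{equation}\label{eq:solution}
\delta=\tfrac14d_1\RR_0+d_1^2(\partial^2\zeta)^2-d_2\,\GG[\zeta,\zeta],
\end{equation}
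where
\begin{equation}\label{eq:growth}
\begin{aligned}
d_1&=H\int_{t_0}^t\frac{\dd t}{a^2H^2},\\
d_2&=H\int_{t_0}^t\frac{\dd t}{4H^2}\Big[\frac{2d_1}{a^2}-\dot d_1^{\,2}+\frac92z^2g''d_1^2\Big].
\end{aligned}
\end{equation}
Taking $t_0$ to the big bang, when the integrals converge, selects the growing mode.

To compare with standard perturbation theory~\cite{BCGS}, take $d_1\RR_0/4$ as the linear density and pass to the Eulerian positions $x^i-\partial_i\chi$. This adds $\partial_i\chi\,\partial_i\delta$ to Eq.~\eqref{eq:solution}. The quadratic kernel, which determines the gravitationally induced tree-level bispectrum, becomes
\begin{equation}\label{eq:F2}
F_2=1+\frac\mu2\Big(\frac{q_1}{q_2}+\frac{q_2}{q_1}\Big)-\frac{d_2}{d_1^2}\,(1-\mu^2),
\end{equation}
where $\mu$ is the cosine of the angle between the two wave vectors. The same angular structure occurs in quasistatic Horndeski theory~\cite{TTY}, but here the coefficient is fixed by the static metric. Moreover, $\frac92z^2g''=\ddot H/H+3\dot H$. The kernel can thus be computed from the expansion history alone, which gives a consistency test with no free function.

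\emph{Examples.---}
For $g\propto z^n$ with $n>2/3$, the growing mode has $d_1\propto a^{3n-2}$ and
\begin{equation}
\frac{d_2}{d_1^2}=\frac{33n-9n^2-16}{4(15n-8)}.
\end{equation}
The Schwarzschild family has $n=1$ and gives the known value $2/7$~\cite{BCGS}.

The Hayward family~\cite{Hayward} has $g=2z/(1+2\ell^2z)$ and $h=\psi/(1-\ell^2\psi)$. With $A=1-\ell^2\bar\psi$, Eq.~\eqref{eq:H} becomes
\begin{equation}
\HH=\frac3{\ell^2}\Big[\frac{A^3-3A\ell^4\sigma^2-8\ell^6\det\Sigma}{(A^2-\ell^4\sigma^2)^2}-1\Big].
\end{equation}
This is analytic at every FLRW solution of finite density, where $\sigma=0$ and $A>0$. Every smooth completion predicts $\Phi/\Psi=1-6\ell^2H^2$, and $z^2g''=-2\ell^2H^4(1-\ell^2H^2)$ in Eq.~\eqref{eq:second}. The size of the black-hole core therefore sets both the gravitational slip and the correction to the bispectrum.

Flat loop quantum cosmology~\cite{APS} has $g=2z(1-z/z_c)$ with $z_c=4\pi\rho_c/3$, corresponding to the black hole of Ref.~\cite{LMYZ}. Our results apply separately on the two sides of $\bar\rho=\rho_c/2$, where $g'$ vanishes, and give $\Phi/\Psi=(\rho_c-8\bar\rho)/(\rho_c-2\bar\rho)$.

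\emph{Conclusion.---}
A static vacuum family was known to determine spherical dynamics~\cite{LYYZ,CR,ZC2}, and four-dimensional actions with that spherical sector had been proposed~\cite{GL,BCHM,BCR,Bor}. We have strengthened the correspondence with respect to both existence and uniqueness.

As to existence, every nondegenerate family with an FLRW sector belongs to a four-dimensional theory that is smooth on that sector. In this theory the shell equation also describes exact collapse without symmetry. As to uniqueness, all smooth completions predict the same scalar perturbations through second order. These predictions follow from the static metric and cannot be altered by choosing a different smooth completion.

Some limitations remain. We have excluded points where $g'=0$ and treated perturbations only for $k=0$. The Szekeres solutions are established for the action~\eqref{eq:action}, not for every completion. Because $T$ enters $\LL$, the current $\rho u^\mu$ need not be conserved on general solutions, although it is conserved on the exact solutions above and through second order in scalar perturbations. Finally, we make no claim about the stability of gravitational waves, whose dispersion depends on the completion. Tensor modes and third-order scalar couplings are natural places to look for information that the static geometry does not contain.

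\onecolumngrid
\vspace{5mm}
\begin{center}
{\large\bfseries Appendices}
\end{center}
\vspace{5mm}
\twocolumngrid
\appendix
\setcounter{secnumdepth}{1}

\section{The action and its spherical reduction}\label{app:action}

\emph{Smoothness.} Suppose first that $h$ is smooth on the real line. Any compact range of interest can be treated this way by extending $h$. Because $\partial_s\varphi$ vanishes at $s=0$, Taylor's theorem shows that $[\varphi(\sigma)-\varphi(-\sigma)]/\sigma^3$ is smooth. It is even in $\sigma$, as is $\varphi(\sigma)+\varphi(-\sigma)$. By Whitney's theorem~\cite{Whitney}, a smooth function of $(\bar\psi,\sigma)$ that is even in $\sigma$ is a smooth function of $(\bar\psi,\sigma^2)$. Hence $\HH$ and $\LL$ are smooth. Substituting $\sigma=|s|$ and $\det\Sigma=-s^3/4$ in Eq.~\eqref{eq:H} gives
\begin{equation}\label{eq:Haxis}
\HH\big(\mathrm{diag}(\psi,\nu,\nu)\big)=3h(\psi)+2h'(\psi)(\nu-\psi).
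\end{equation}
Below we use only this property, smoothness, and rotational invariance.

If $h$ exists only for $\psi<\psi_{\max}$, as for the Hayward family, one theory still covers the whole range. Near an isotropic matrix we use Eq.~\eqref{eq:H}. Near any other matrix $\mathrm{diag}(\psi,\nu,\nu)$, the eigenvalue $\psi$ is simple and continues to a smooth function $\psi(S)$, and we use $3\varphi(\bar\psi-\psi(S))$. A rotation-invariant partition of unity joins these into a smooth function obeying Eq.~\eqref{eq:Haxis}, defined on a neighborhood of all such matrices with $\psi<\psi_{\max}$. For the aligned data below, the integration path in Eq.~\eqref{eq:action} only lowers $\psi$, so it stays in this neighborhood.

\emph{Constraints.} Let $I_g$ be the part of the action containing $\LL$, and define $\E_{\mu\nu}$ by $\delta I_g=(16\pi)^{-1}\int\sqrt{-\det g}\,\E_{\mu\nu}\delta g^{\mu\nu}$. Choose $T=t$ and keep the lapse $N$ arbitrary. The Gauss equation reads $S=S_0+C$, where $-S_0$ is the Einstein tensor of $\gamma_{ij}$. We regard $\LL$ as a function of $K$ and $S_0$, with gradients $\Pi=\partial\LL/\partial K$ and $W=\partial\LL/\partial S_0$.

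Put $\HH_\lambda=\HH(S_0+\lambda^2C)$. Then
\begin{equation}
\LL(\tau K,S_0)=\HH_\tau-\tau\int_0^\tau\frac{\dd\lambda}{\lambda}\,\partial_\lambda\HH_\lambda .
\end{equation}
Applying $1-\tau\partial_\tau$ at $\tau=1$ gives $\LL-\trace(K\Pi)=\HH(S)$. Since $K\propto1/N$, the lapse and shift variations are
\begin{equation}\label{eq:constraints}
\E_{uu}=\HH(S),\qquad \E_{ui}=D_j\Pi^j{}_i .
\end{equation}

\emph{Aligned data.} Let $K=\mathrm{diag}(\kappa_1,\kappa,\kappa)$ and $S_0=\mathrm{diag}(c,c_1,c_1)$, so that $\psi=\kappa^2+c$ and $\nu=\kappa\kappa_1+c_1$. Equation~\eqref{eq:Haxis} is the result of applying
\begin{equation}
\mathsf T=1+\tfrac13(\kappa_1-\kappa)\partial_\kappa+\tfrac23(c_1-c)\partial_c
\end{equation}
to $3h(\kappa^2+c)$. This operator commutes with rescaling $K$. Therefore
\begin{equation}\label{eq:U}
\begin{gathered}
\LL=\mathsf TU,\\
U(\kappa,c)=3h(\kappa^2+c)-6\kappa\int_0^\kappa h'(\xi^2+c)\,\dd\xi .
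\end{gathered}
\end{equation}
This restricted Lagrangian has the structure found in Ref.~\cite{GL}. With subscripts on $U$ denoting partial derivatives,
\begin{equation}\label{eq:Uid}
\begin{gathered}
U-\kappa U_\kappa=3h,\qquad U_{\kappa\kappa}=-6h',\\
U_c-\kappa U_{\kappa c}=3h'.
\end{gathered}
\end{equation}

Invariance under rotations about the axis forces $\Pi=\mathrm{diag}(\Pi_1,\Pi_2,\Pi_2)$, and likewise for $W$. Both gradients can thus be read off from Eq.~\eqref{eq:U}:
\begin{equation}\label{eq:gradients}
\begin{aligned}
\Pi_1&=\tfrac13U_\kappa,\qquad W_2=\tfrac13U_c,\\
\Pi_2&=\Pi_1+\tfrac16U_{\kappa\kappa}(\kappa_1-\kappa)+\tfrac13U_{\kappa c}(c_1-c),\\
W_1&=W_2+\tfrac13U_{\kappa c}(\kappa_1-\kappa)+\tfrac23U_{cc}(c_1-c).
\end{aligned}
\end{equation}

\emph{Spherical fields.} Take the metric $-N^2\dd t^2+b^2\dd x^2+R^2\dd\Omega^2$ and put $e=\partial_xR/b$. The data are aligned, with
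\begin{equation}
\begin{aligned}
\kappa&=\frac{\partial_tR}{NR},&\kappa_1&=\frac{\partial_tb}{Nb},\\
c&=\frac{1-e^2}{R^2},&c_1&=-\frac{\partial_xe}{bR}.
\end{aligned}
\end{equation}
Define $J=R\,\partial_x\kappa/b-e(\kappa_1-\kappa)$ and $\alpha=\partial_xN/(Nb)$. These definitions imply
\begin{equation}\label{eq:kin}
\begin{aligned}
R\,\partial_xc&=2(c_1-c)\,\partial_xR,\\
\partial_tc/N&=-2\kappa c-2e(J+R\kappa\alpha)/R^2 .
\end{aligned}
\end{equation}
Let the index $r$ denote the unit radial direction. Equations~\eqref{eq:Haxis}, \eqref{eq:constraints}, and \eqref{eq:gradients} give
\begin{equation}\label{eq:uuur}
\begin{aligned}
\E_{uu}&=3h+2h'(\nu-\psi),\\
\E_{ur}&=\frac{\partial_x\Pi_1}{b}+\frac{2e}{R}(\Pi_1-\Pi_2)=-\frac{2h'J}{R}.
\end{aligned}
\end{equation}

On spherical fields $\E_{\mu\nu}$ is itself spherical, so $\E_{rr}$ follows by varying $b$ in $I_g=\frac12\int\dd t\,\dd x\,NbR^2\,\mathsf TU$. Using $\delta e=-e\,\delta b/b$, we find
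\begin{equation}
\begin{aligned}
-NR^2\E_{rr}={}&NR^2\big(U-\tfrac13\kappa U_\kappa-\tfrac23cU_c\big)\\
&-\tfrac13\partial_t(R^2U_\kappa)\\
&+2Ne^2W_1-\frac{2e}{3b}\,\partial_x(NRU_c).
\end{aligned}
\end{equation}
By the first identity in Eq.~\eqref{eq:kin}, the last line equals $-\frac23Ne(U_{\kappa c}J+RU_c\alpha)$. By the second, the $J$ term cancels against the time derivative. Equation~\eqref{eq:Uid} then leaves
\begin{equation}\label{eq:rr}
-\E_{rr}=3h+2h'\Big(\frac{\partial_t\kappa}{N}-c-\frac{e\alpha}{R}\Big).
\end{equation}

For $h=\psi$, Eqs.~\eqref{eq:uuur} and \eqref{eq:rr} are the components of $G_{ab}$. Comparing with that case, we obtain
\begin{equation}
\begin{gathered}
\E_{uu}=3h+h'(G_{uu}-3\psi),\qquad \E_{ur}=h'G_{ur},\\
\E_{rr}=h'(G_{rr}+3\psi)-3h,
\end{gathered}
\end{equation}
which is Eq.~\eqref{eq:master}.

Covariance of $I_g$ gives the identity $\nabla^\mu\E_{\mu\nu}\propto(\delta I_g/\delta T)\,\partial_\nu T$, whose spatial components vanish. The radial component fixes the angular part of $\E_{\mu\nu}$ wherever $\partial_xR\neq0$, and hence everywhere by continuity in the fields. The tensor~\eqref{eq:master} obeys the same relation, so all components agree. Since that tensor is conserved, $\delta I_g/\delta T=0$ on spherical fields.

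\emph{Degrees of freedom.} The multiplier $\rho$ sets $N=1$, and the lapse equation determines $\rho$. The remaining Lagrangian contains only first time derivatives. At an isotropic point, its part quadratic in $\delta K$ is a combination of $(\trace\delta K)^2$ and $\trace(\delta K^2)$, so it is fixed by aligned data. Equations~\eqref{eq:U} and \eqref{eq:Uid} give
\begin{equation}
-h'(\delta\kappa^2+2\,\delta\kappa\,\delta\kappa_1)=\tfrac12h'\big[\trace(\delta K^2)-(\trace\delta K)^2\big].
\end{equation}
This form is nondegenerate because $h'=2/g'$. Near FLRW there are thus six canonical pairs and three first-class momentum constraints, which leave three degrees of freedom.

\emph{Purely metric version.} The Lagrangian depends on $T$ only through the unit normal $u$. It is defined for any unit timelike $u$ if $K$ is taken to be the symmetrized spatial projection of $\nabla u$. In spherical symmetry every such $u$ is locally normal to a foliation.

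Let $\mathcal J$ be the variational derivative of $I_g$ with respect to radial boosts of $u$, per unit spacetime volume. A change $\delta T$ induces a boost of magnitude $N\partial_x\delta T/b$, so $\delta I_g/\delta T=0$ means $\partial_x(N^2R^2\mathcal J)=0$. Any local off-shell configuration can be continued to a regular center, where $R^2\mathcal J=0$. Hence $\mathcal J$ vanishes identically.

We may therefore replace $u$ by any local covariant function of the metric without changing the spherical equations. On an FLRW dust solution, the timelike and spatial Ricci eigenvalues differ by $2(\dot H-k/a^2)=-3zg'\neq0$, where $z=4\pi\rho/3$. The timelike eigenvector is consequently a smooth function of the curvature nearby, as required.

\section{Verification of the Szekeres solutions}\label{app:szekeres}

For the metric~\eqref{eq:szekeres}, $\partial_x\ln(R/P)=eb/R$. Define
\begin{equation}
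\DD=\frac{R}{eb}\,\partial_x,\qquad \kappa=\frac{\partial_tR}{R},\qquad c=\frac{1-e^2}{R^2}.
\end{equation}
Since $e$ and $P$ do not depend on time, $\kappa_1=\partial_tb/b=\kappa+\DD\kappa$.

Within a slice, each shell is a sphere whose two principal curvatures equal $e/R$, which is constant on the shell. The Gauss and Codazzi equations then show that its normal is an eigenvector of $S_0$ with eigenvalue $c$. The function $\partial_x\ln P$ is a dipole harmonic on the shell, so its Hessian there is $-R^{-2}\partial_x\ln P$ times the shell metric. The Riccati equation for the shells therefore gives the same sectional curvature for all planes containing the normal,
\begin{equation}
\begin{aligned}
c_1&=-\frac1b\,\partial_x\Big(\frac eR\Big)-\frac{e^2}{R^2}-\frac{\partial_x\ln P}{ebR}\\
&=c+\tfrac12\DD c .
\end{aligned}
\end{equation}
The data are aligned at every point, and Eq.~\eqref{eq:gradients} applies.

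For any function $X(t,x)$, consider
\begin{equation}
Z[X]=\mathrm{diag}(X+\DD X,\,X,\,X).
\end{equation}
We claim that $D_{[i}Z_{j]k}=0$. For a diagonal tensor in orthogonal coordinates with scale factors $l_i$, this condition reads $\partial_jZ_i=(Z_j-Z_i)\,\partial_j\ln l_i$ for $i\neq j$. For angular $i$ and $j=x$, it is the definition of $\DD$. For two angular indices it is trivial. For $i=x$, it says that $b\,\DD X=R\,\partial_xX/e$ does not depend on the angles, which is true.

Equation~\eqref{eq:gradients} can now be written as
\begin{equation}
\begin{gathered}
W=Z[U_c/3],\\
\Pi=\big(\trace Z[U_\kappa/6]\big)\bm1-Z[U_\kappa/6].
\end{gathered}
\end{equation}
Thus $W$ has no curl and $\Pi$ has no divergence. The second fact gives $\E_{ui}=0$.

Under a general variation of the spatial metric,
\begin{equation}
\delta S_0^{ij}=-\tfrac12\epsilon^{ikl}\epsilon^{jmn}D_kD_m\delta\gamma_{ln}+\dots,
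\end{equation}
where the omitted terms contain no derivative of $\delta\gamma$. After integration by parts, $W$ is differentiated only through its curl, which vanishes. The rest of $\E_{ij}$ consists of $\partial_t\Pi$ and terms algebraic in $K$ and $S_0$. Hence $\E_{ij}=\mathrm{diag}(\E_1,\E_2,\E_2)$.

Since $\partial_tc=-2\kappa c$, the component $\E_1$ is a fixed function of $\kappa,\kappa_1,c,c_1$, and $\partial_t\kappa$. These variables already take arbitrary values in the spherical subfamily, so the function is given by Eq.~\eqref{eq:rr} with $N=1$:
\begin{equation}
-\E_1=3h+2h'(\partial_t\kappa-c)=\frac{\partial_t(R^3h)}{\kappa R^3}.
\end{equation}
Equation~\eqref{eq:shell} is equivalent to $R^3h(\psi)=2m(x)$. It gives $\E_1=0$ where $\kappa\neq0$, and at turning points by continuity.

The spatial identity $\nabla^\mu\E_{\mu x}=0$ reads $\DD\E_1+2(\E_1-\E_2)=0$, so $\E_2=0$ as well. Finally, $2(\nu-\psi)=\DD\psi$ turns Eq.~\eqref{eq:constraints} into $8\pi\rho=3h+\DD h$. With $h=2m/R^3$, this is Eq.~\eqref{eq:density}. The equation for $T$ follows from the others by covariance.

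\section{From spherical to general perturbations}\label{app:universal}

Let $Q$ be a local expression in $\gamma_{ij}$ that is smooth near the background and transforms as a scalar under translations and rotations. Suppose that $Q=O(\varepsilon^3)$ for all spherical perturbations, whether or not they solve the field equations. We prove that $Q=O(\varepsilon^3)$ for all perturbations~\eqref{eq:pert}.

Denoting the first- and second-order parts of the metric by $\gamma_1$ and $\gamma_2$, we have
\begin{equation}
Q=Q_1[\gamma_1+\gamma_2]+Q_2[\gamma_1,\gamma_1]+O(\varepsilon^3).
\end{equation}
Here $Q_1$ is a linear and $Q_2$ a symmetric bilinear differential operator, with coefficients depending only on $t$.

By rotational invariance, $Q_1$ acts only on the trace and the double divergence of its argument, through polynomials in $\partial^2$ and $\partial_t$. Take $\zeta$ and $B$ proportional to $j_0(qr)=\sin(qr)/(qr)$, with $r=|\bm x|$. These perturbations are spherical, and their traces and double divergences have independent and arbitrary time dependence. Both polynomials must then vanish for every $q>0$, so $Q_1=0$.

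Next, let $v^A$ run over $\zeta$, $B$, and their time derivatives at a fixed time. These are independent functions of position. On plane waves $v^A=e^{i\bm q_1\cdot\bm x}$ and $v^{A'}=e^{i\bm q_2\cdot\bm x}$, the operator $Q_2$ gives
\begin{equation}
p_{AA'}(q_1^2,q_2^2,q^2)\,e^{i\bm q\cdot\bm x},\qquad \bm q=\bm q_1+\bm q_2,
\end{equation}
where $p_{AA'}$ is a polynomial. No parity-odd scalar can be formed from two vectors.

Averaging over the directions of $\bm q_1$ and $\bm q_2$ replaces the plane waves by $j_0(q_1r)$ and $j_0(q_2r)$. By the hypothesis and polarization, $Q_2$ vanishes on this pair. Since $\dd\mu=q\,\dd q/(q_1q_2)$, we obtain
\begin{equation}
\frac1{2q_1q_2r}\int_{|q_1-q_2|}^{q_1+q_2}\dd q\;p_{AA'}(q_1^2,q_2^2,q^2)\sin(qr)=0
\end{equation}
for all $r>0$. The sine transform is injective, so $p_{AA'}$ vanishes for every triangle. It is therefore the zero polynomial, and the claim follows.

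The difference of two smooth completions vanishes on spherical fields. Applying the claim to its four scalar parts proves the result stated in the main text.

To see that the order is optimal, let $\RR$ be the curvature scalar of $\gamma_{ij}$ and add to $\LL$ a multiple of $V_iV^i$, where
\begin{equation}
V^i=\epsilon^{ijk}\,D_j\RR\;D_k(D^lD_l\RR).
\end{equation}
In spherical symmetry both gradients are radial, so $V=0$ and the added term has zero first variation. The new theory is again a smooth completion.

Because $\RR=-4\partial^2\zeta/a^2$ at first order, the added term begins at fourth order in $\zeta$. Its spatial average is positive for a sum of two nonparallel waves with different wave numbers. By Euler's theorem for homogeneous functionals, its variation with respect to $\zeta$ is then nonzero at third order. This variation contributes to $\E^i{}_i$, and the linear equations allow any spatial profile of $\zeta$. The two theories thus differ at third order.

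Similarly, the Cotton tensor of $\gamma_{ij}$ vanishes in spherical symmetry. Adding its square gives a smooth completion with an extra $q^6$ term in the linear equation for gravitational waves.

\section{Derivation of the dust equations}\label{app:dust}

In spherical symmetry, $\psi=\bar\psi+\Sigma_{rr}$ and $\trace\Sigma^2=\frac32s^2$. Expanding Eqs.~\eqref{eq:master} and \eqref{eq:phi} and using conservation, we find, up to $O(\varepsilon^3)$,
\begin{align}
\E_{uu}&=3h(\bar\psi)-h''(\bar\psi)\trace\Sigma^2,\label{eq:a}\\
D^i\E_{ui}&=D^i\big[h'(\bar\psi)G_{ui}+h''(\bar\psi)\Sigma_i{}^jG_{uj}\big],\label{eq:b}\\
u^\nu\nabla^\mu\E_{\mu\nu}&=0.\label{eq:c}
\end{align}
These are off-shell relations between smooth local scalars. By Appendix~\ref{app:universal}, they hold for all perturbations~\eqref{eq:pert} in every smooth completion. We now impose Eq.~\eqref{eq:field}, absorbing homogeneous first-order modes into the background. As in the general-relativistic treatment of Ref.~\cite{BHMW}, we use the energy constraint as a first integral.

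\emph{First order.} The background obeys $H^2=g(z)$ and $2\dot H=-3zg'$. Write $K^i{}_j=H\delta^i_j+\vartheta^i{}_j$. Equation~\eqref{eq:c} is the continuity equation,
\begin{equation}\label{eq:cont}
\trace\vartheta=-\frac{\dot\delta}{1+\delta}=-\dot\Delta-\delta\dot\delta+O(\varepsilon^3).
\end{equation}
At first order, $\vartheta^i{}_j=\dot\zeta\delta_{ij}+\partial_i\partial_j\dot B$ and
\begin{equation}
G_{ui}=D_jK^j{}_i-D_i\trace K=-2\partial_i\dot\zeta .
\end{equation}
Equation~\eqref{eq:b} therefore gives $\dot\zeta=0$. At the next order it gives $D^iG_{ui}=O(\varepsilon^3)$. To first order, we then have
\begin{equation}\label{eq:first}
\begin{aligned}
\vartheta^i{}_j&=-\partial_i\partial_j\dot\chi,\\
\RR^i{}_j&=-(\partial_i\partial_j+\delta_{ij}\partial^2)\zeta/a^2,\\
S^i{}_j&=H^2\delta_{ij}+(\partial_i\partial_j-\delta_{ij}\partial^2)(\zeta/a^2+H\dot\chi),
\end{aligned}
\end{equation}
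where $\RR_{ij}$ is the spatial Ricci tensor.

The linear part of Eq.~\eqref{eq:a} is $3\bar\psi=3H^2-2\dot H\delta$. Comparison with the trace of $S$ gives Eq.~\eqref{eq:linear}, and hence
\begin{equation}\label{eq:Sigma}
\Sigma^i{}_j=\dot H\big(\partial_i\partial_j-\tfrac13\delta_{ij}\partial^2\big)\chi .
\end{equation}
The Newtonian-gauge potentials are $\Psi=-\zeta-a^2H\dot\chi$ and $\Phi=\partial_t(a^2\dot\chi)$. Equation~\eqref{eq:linear} and its time derivative give $\Psi=-a^2\dot H\chi$ and $\Phi=a^2(\ddot H/H+2\dot H)\chi$. With $\dot z=-3Hz$, these become Eq.~\eqref{eq:potentials}.

\emph{Second order.} Solving Eq.~\eqref{eq:a} with the help of Eq.~\eqref{eq:h} gives
\begin{equation}
\bar\psi=g\big(z+z\delta+\tfrac16h''\trace\Sigma^2\big).
\end{equation}
Using $h''=-2g''/g'^3$ and Eq.~\eqref{eq:Sigma}, we expand this as
\begin{equation}\label{eq:psi1}
3\bar\psi=3H^2-2\dot H\delta+\tfrac94z^2g''\,\GG[\chi,\chi].
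\end{equation}
The trace of the Gauss equation provides a second expression,
\begin{equation}\label{eq:psi2}
3\bar\psi=3H^2+\tfrac12\RR+2H\trace\vartheta+\tfrac12\GG[\dot\chi,\dot\chi].
\end{equation}

It remains to find $\RR$. In our gauge it obeys the geometric identity $\partial_t\RR=-2K^{ij}\RR_{ij}+2D^iG_{ui}$. The last term is of third order, so Eq.~\eqref{eq:first} yields
\begin{equation}
\partial_t(a^2\RR)=-2\,\partial_i\partial_j\dot\chi\,(\partial_i\partial_j+\delta_{ij}\partial^2)\zeta .
\end{equation}
Since $\zeta$ is constant in time, this integrates to
\begin{equation}\label{eq:R}
a^2\RR=\RR_0-4\delta\,\partial^2\zeta+2\,\GG[\chi,\zeta].
\end{equation}

We equate Eqs.~\eqref{eq:psi1} and \eqref{eq:psi2}, and insert Eqs.~\eqref{eq:cont} and \eqref{eq:R} together with $\delta=\Delta+\delta^2$. The quadratic terms not contained in $\GG$ or $\RR_0$ combine into
\begin{equation}
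-2\delta\,\big(H\dot\delta-\dot H\delta+\partial^2\zeta/a^2\big),
\end{equation}
which vanishes by Eq.~\eqref{eq:linear}. The remainder is Eq.~\eqref{eq:second}. Finally, $H\dot\Delta-\dot H\Delta=H^2\partial_t(\Delta/H)$, and integration with $\chi=-d_1\zeta$ gives Eqs.~\eqref{eq:solution} and \eqref{eq:growth}.

\end{document}
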